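\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Quadratic bounds in Amitsur's theorem]{Quadratic bounds in Amitsur's theorem on identities with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a ring, or an algebra over a field, with an involution, and suppose that $A$ satisfies a monic $\ast$-identity of degree $d$. We prove that $A$ satisfies an ordinary identity of degree $11d^2$ and that its $n$th $\ast$-codimension is at most $(2d)^{2n}$. The previous bounds were towers of exponentials. For essential identities with respect to a finite group $G$ of automorphisms and anti-automorphisms, we show that the best possible degree bound has order $|G|d^2$.
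\end{abstract}

\subjclass[2020]{16R50, 16R10, 16W10, 05A18}

\maketitle

\section{Introduction}

Let $A$ be an associative algebra with an involution $\ast$, and write $A^+$ and $A^-$ for its sets of symmetric and skew-symmetric elements. Following work of Herstein \cite{H} and Martindale \cite{M}, Amitsur proved in \cite{A68} that $A$ satisfies a polynomial identity whenever $A^+$ or $A^-$ does. In \cite{A69} he reached the same conclusion from an arbitrary $\ast$-identity, that is, an identity in variables $x_i$ and $x_i^\ast$. If the $\ast$-identity has degree $d$, his result is that $A$ satisfies a power $s_{2d}^m$ of the standard polynomial of degree $2d$. One can take $m=1$ when $A$ is semiprime, but in general the proof gives no estimate for $m$. This leaves the problem of how large the degree of an ordinary identity of $A$ must be in terms of $d$.

An explicit bound was found by Bahturin, Giambruno and Zaicev in \cite{BGZ}; see also \cite[Chapter 10]{GZ} and, for nonassociative algebras, \cite{BZS}. They considered, more generally, a finite group $G$ of automorphisms and anti-automorphisms of $A$. They showed that an essential $G$-identity of degree $d$ forces an ordinary identity whose degree is bounded by a function of $d$ and $|G|$, and that the $G$-codimensions are exponentially bounded. Their function is a tower of exponentials whose height grows with $d$. As far as we know, it has not been improved since, even for a single involution.

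Much better estimates hold in the absence of anti-automorphisms. By the theorem of Regev \cite{R72}, in the form given by Latyshev \cite{La}, the $n$th codimension of an algebra with an ordinary identity of degree $d$ is at most $(d-1)^{2n}$. The same lexicographic argument leads to bounds quadratic in $d$ for gradings and for actions that preserve the order of the factors in a product, see \cite{BGR,BL}. An involution reverses subwords, and the lexicographic order does not control the effect of a reversal.

In this paper we obtain quadratic bounds in the presence of anti-automorphisms, and we determine the order of the best bound in the theorem of Bahturin, Giambruno and Zaicev. We first fix some terminology. Algebras are taken over a principal ideal domain $C$, so that both algebras over fields and rings (the case $C=\Z$) are covered. A polynomial of degree $d$ is \emph{monic} if one of its monomials of degree $d$ has coefficient $1$. Over a field, every nonzero polynomial is a scalar multiple of a monic one. The definitions of codimensions and of essential identities are recalled in Section 2.

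\begin{thm}\label{involution}
Let $A$ be a $C$-algebra with involution. Suppose that $A$ satisfies a monic $\ast$-identity of degree $d$, or that $A^+$ or $A^-$ satisfies a monic identity of degree $d$. Then:
\begin{enumerate}
\item[{\normalfont 1)}] $c_n^\ast(A)\leq (2d)^{2n}$ for every $n\geq 1$;
\item[{\normalfont 2)}] $A$ satisfies a monic multilinear ordinary identity of degree $11d^2$;
\item[{\normalfont 3)}] if $C$ is a field of characteristic $0$, then $A$ satisfies $s_k^k$ with $k=11d^2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{group}
Let a finite group $G$ act on a $C$-algebra $A$ by automorphisms and anti-automorphisms, and let $G_0$ be the subgroup acting by automorphisms. Suppose that $A$ satisfies an essential $G$-identity of degree $d$. Then:
\begin{enumerate}
\item[{\normalfont 1)}] $c_n^G(A)\leq (4|G_0|d^2)^n$ for every $n\geq 1$;
\item[{\normalfont 2)}] $A$ satisfies a monic multilinear ordinary identity of degree $11|G_0|d^2$;
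\item[{\normalfont 3)}] if $C$ is a field of characteristic $0$, then $A$ satisfies $s_k^k$ with $k=11|G_0|d^2$.
\end{enumerate}
\end{thm}

Given a field $\F$, let $N_{\F}(q,d)$ be the least integer $N$ with the following property: every $\F$-algebra that satisfies an essential $G$-identity of degree $d$, for a group $G$ of order at most $q$, satisfies a nonzero ordinary identity of degree at most $N$.

\begin{thm}\label{sharp}
Let $\F$ be a field of characteristic $0$ and let $q,d\geq 2$. Then:
\begin{enumerate}
\item[{\normalfont 1)}] $qd^2/144<N_{\F}(q,d)\leq 11qd^2$;
\item[{\normalfont 2)}] some $\F$-algebra $A$ with involution satisfies a monic $\ast$-identity of degree $d$ and has
$\liminf_{n\to\infty}\sqrt[n]{c_n^\ast(A)}\geq 2\lfloor d/2\rfloor^2$.
\end{enumerate}
\end{thm}

Thus the degree in Theorem \ref{group} is optimal up to an absolute constant, and so is the base $4d^2$ of the exponential in Theorem \ref{involution}. We do not know whether the degree $11d^2$ has the optimal order for a single involution. It does for a single anti-automorphism of order $4$, see Section 4.

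The upper bounds follow the plan of Regev and Latyshev, which is to span the multilinear polynomials by few monomials. However, we order a monomial by its set of unoriented adjacencies. This set is a perfect matching, and reversing a subword changes it only at the two ends of the subword. The encoding of monomials by matchings goes back to Brauer \cite{Br} and Procesi \cite{P} in the invariant theory of the orthogonal and symplectic groups. Nested matchings are known as leading terms of Pfaffians \cite{HT}, and matchings without large nestings are enumerated in \cite{CDDSY}. Our main observation is that \emph{any} essential identity of degree $d$ can be used to rewrite every monomial whose matching has $d+1$ nested arcs. No structure theory is needed, and Amitsur's theorem is not assumed.

\section{Preliminaries}

All algebras are associative and need not have a unit. Polynomials have zero constant term, and involutions are $C$-linear. We put
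$$
s_k=\sum_{\sigma\in S_k}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(k)}.
$$

Let $G$ be a finite group with a homomorphism $\varepsilon\colon G\to\{\pm1\}$, and put $G_0=\ker\varepsilon$. We say that $G$ acts on $A$ by automorphisms and anti-automorphisms if it acts $C$-linearly on the right and, for all $a,b\in A$,
$$
(ab)^g=a^gb^g\quad (g\in G_0),\qquad\quad (ab)^g=b^ga^g\quad (g\notin G_0).
$$
An involution is the case $G=\{1,\ast\}$, $G_0=1$.

Let $C\langle X\,|\,G\rangle$ be the free algebra on the \emph{letters} $x_i^g$, where $i\geq1$ and $g\in G$, and write $x_i=x_i^1$. We call $i$ the \emph{index} and $\varepsilon(g)$ the \emph{sign} of the letter $x_i^g$. The group $G$ acts on $C\langle X\,|\,G\rangle$ through $(x_i^g)^h=x_i^{gh}$ and the two rules above. A \emph{$G$-identity} of $A$ is a polynomial that vanishes under every evaluation $x_i^g\mapsto a_i^g$ with $a_i\in A$. The $G$-identities form an ideal $\Id^G(A)$. Since evaluations commute with the action of $G$, this ideal is closed under the substitutions $x_i^g\mapsto w_i^g$, where $w_i\in C\langle X\,|\,G\rangle$.

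We denote by $P_n^G$ the span of the multilinear monomials
$$
x_{\sigma(1)}^{g_1}\cdots x_{\sigma(n)}^{g_n},\qquad \sigma\in S_n,\quad g_1,\ldots,g_n\in G,
$$
and by $P_n\subseteq P_n^G$ the span of the $n!$ monomials with all $g_j=1$. The \emph{codimension} $c_n^G(A)$ is the least number of generators of the $C$-module $P_n^G/(P_n^G\cap\Id^G(A))$. Over a field this is the dimension. We write $c_n^\ast(A)$ in the case of an involution and $c_n(A)$ when $G=1$.

A $G$-identity is called \emph{essential} of degree $d$ if it has the form
\begin{equation}\label{essential}
f=x_1\cdots x_d+\sum\alpha_{\sigma,g}\,x_{\sigma(1)}^{g_1}\cdots x_{\sigma(d)}^{g_d},\qquad \alpha_{\sigma,g}\in C,
\end{equation}
where in each term of the sum either $\sigma\neq1$ or some $g_j$ lies outside $G_0$. In \cite{BGZ} all terms of the sum are required to have $\sigma\neq1$, so our hypothesis is weaker. The examples in Theorem \ref{sharp} satisfy the stronger requirement too.

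\begin{lem}\label{linearize}
Under the hypotheses of Theorem \ref{involution}, $A$ satisfies an essential $\ast$-identity of degree $d$.
\end{lem}

\begin{proof}
Let $f$ be the given identity and let $w$ be a monomial of $f$ of degree $d$ with coefficient $1$. Suppose that $x_i$, starred or not, occurs $d_i$ times in $w$. Take a set $Y$ of $d$ new variables, divided into subsets $Y_i$ with $|Y_i|=d_i$. For $Z\subseteq Y$, let $f_Z$ be obtained from $f$ by substituting $\sum_{y\in Z\cap Y_i}y$ for $x_i$. Then
$$
f'=\sum_{Z\subseteq Y}(-1)^{d-|Z|}f_Z
$$
is the sum of the terms of $f_Y$ that involve every variable of $Y$. These terms are multilinear because $\deg f=d$. Each of them arises from a unique monomial of $f$ and has the same coefficient as that monomial. Hence $f'$ is a monic multilinear identity of degree $d$.

If $f$ is a $\ast$-identity, we rename the variables of $f'$ and replace some $x_i$ by $x_i^\ast$, so that $x_1\cdots x_d$ has coefficient $1$. If $f$ is an identity of $A^{\pm}$, then so is $f'$. In this case we rename the variables in the same way and then substitute $x_i\pm x_i^\ast$ for $x_i$. Either way we get a multilinear $\ast$-identity in which $x_1\cdots x_d$ has coefficient $1$. As $G_0=1$, it is essential.
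\end{proof}

\begin{lem}\label{kernel}
Let $\varphi\colon P_n\to V$ be a $C$-linear map whose kernel consists of identities of $A$. If $V$ is generated by fewer than $n!$ elements, then $A$ satisfies a monic multilinear identity of degree $n$.
\end{lem}

\begin{proof}
Since $P_n$ is free, $\varphi$ factors through a map $\psi\colon P_n\to C^r$ with $r<n!$. As $C$ is a principal ideal domain, the image of $\psi$ is free of rank at most $r$. So $\ker\psi$ is a nonzero direct summand of $P_n$, and it contains a polynomial $f$ whose coefficients generate the unit ideal. This $f$ is an identity of $A$. By renaming the variables we can make any of its coefficients the coefficient of $x_1\cdots x_n$. A suitable linear combination of the resulting identities is monic.
\end{proof}

The next two results are needed only for Theorem \ref{sharp}.

\begin{thm}[\cite{AL}]\label{AL}
For every field $\F$, the algebra $M_k(\F)$ satisfies $s_{2k}$, and it satisfies no nonzero identity of smaller degree.
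\end{thm}

\begin{thm}[\cite{R84}]\label{regev}
If $\F$ has characteristic $0$, then $\lim_{n\to\infty}\sqrt[n]{c_n(M_k(\F))}=k^2$.
\end{thm}

Finally, a \emph{matching} of a finite set $S$ of integers is a partition of $S$ into pairs, called \emph{arcs}. A \emph{$k$-nesting} is a set of $k$ arcs $\{a_j,b_j\}$ with
$$
a_1<a_2<\cdots<a_k<b_k<\cdots<b_2<b_1.
$$
The \emph{weight} of a matching $M$ is the nonnegative integer
$$
\wt(M)=\sum_{\{a,b\}\in M}(b-a)^2 .
$$

\section{Proofs of the main results}

\begin{lem}\label{heaviest}
Let $S$ be a set of $2k$ integers. The matching of $S$ that forms a $k$-nesting has strictly larger weight than every other matching of $S$.
\end{lem}

\begin{proof}
Let $M$ be a matching of maximal weight, and put $a=\min S$ and $b=\max S$. Suppose that $\{a,b\}\notin M$. Then $M$ has two distinct arcs $\{a,c\}$ and $\{c',b\}$, with $c$ and $c'$ strictly between $a$ and $b$. Replacing them by $\{a,b\}$ and $\{c,c'\}$ changes the weight by
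$$
(b-a)^2+(c-c')^2-(c-a)^2-(b-c')^2=2(b-c)(c'-a)>0,
$$
a contradiction. Hence $\{a,b\}\in M$, and the claim follows by induction on $k$.
\end{proof}

\begin{lem}\label{count}
At most $(2d)^{2n}$ matchings of $\{0,1,\ldots,2n+1\}$ contain no $(d+1)$-nesting.
\end{lem}

\begin{proof}
Let $M$ be such a matching. Define the \emph{level} of an arc to be the largest $k$ for which it is the innermost arc of a $k$-nesting in $M$. Levels lie in $\{1,\ldots,d\}$, and two arcs of the same level are never nested. Label each point by the level of its arc, together with a mark telling whether it is the smaller or the larger end.

These labels determine $M$. Indeed, since the arcs of a given level are pairwise not nested, the $j$th of their smaller ends is joined to the $j$th of their larger ends. The arcs through $0$ and $2n+1$ have level $1$, so the labels of these two points are forced. Each of the other $2n$ points has at most $2d$ possible labels.
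\end{proof}

We now attach a matching to every multilinear monomial. Give the letter $y=x_i^g$ an \emph{initial end} $\iota(y)$ and a \emph{terminal end} $\tau(y)$ by
$$
(\iota(y),\tau(y))=
\begin{cases}
(2i-1,\,2i) & \text{if } g\in G_0,\\
(2i,\,2i-1) & \text{if } g\notin G_0.
\end{cases}
$$
Let $u=y_1\cdots y_m$ be a word whose letters have distinct indices. Its \emph{inner arcs} are the pairs $\{\tau(y_j),\iota(y_{j+1})\}$, $1\leq j<m$. For a monomial $w=y_1\cdots y_n$ of $P_n^G$, let $M(w)$ consist of the inner arcs of $w$ together with
$$
\{0,\iota(y_1)\}\quad\text{and}\quad\{\tau(y_n),2n+1\}.
$$
This is a matching of $\{0,1,\ldots,2n+1\}$. Its arcs correspond bijectively to the $n+1$ \emph{gaps} of $w$, namely the place before $y_1$, the places between consecutive letters, and the place after $y_n$. For example,
$$
M(x_2x_1^\ast x_3)=\big\{\{0,3\},\{4,2\},\{1,5\},\{6,7\}\big\}.
$$

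\begin{lem}\label{encoding}
With the notation above:
\begin{enumerate}
\item[{\normalfont 1)}] $u$ and $u^g$ have the same set of inner arcs, for every $g\in G$;
\item[{\normalfont 2)}] $M(w)$ determines the index and the sign of each $y_j$. In particular, at most $|G_0|^n$ monomials of $P_n^G$ have a given matching.
\end{enumerate}
\end{lem}

\begin{proof}
If $g\in G_0$, then $u^g=y_1^g\cdots y_m^g$ and $y_j^g$ has the same initial and terminal ends as $y_j$. If $g\notin G_0$, then $u^g=y_m^g\cdots y_1^g$ and the two ends of every letter are interchanged. In the latter case
$$
\{\tau(y_{j+1}^g),\iota(y_j^g)\}=\{\iota(y_{j+1}),\tau(y_j)\}.
$$
This proves 1).

The partner of $0$ in $M(w)$ is $\iota(y_1)$. It determines the index and the sign of $y_1$, and hence $\tau(y_1)$. The partner of $\tau(y_1)$ is $\iota(y_2)$, and so on. As at most $|G_0|$ letters have a given index and sign, 2) follows.
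\end{proof}

\begin{prop}\label{span}
Suppose that $A$ satisfies an essential $G$-identity of degree $d$. Then $P_n^G$ is spanned, modulo $\Id^G(A)$, by the monomials $w$ for which $M(w)$ contains no $(d+1)$-nesting.
\end{prop}

\begin{proof}
Let $w$ be a monomial of $P_n^G$ such that $M(w)$ contains a $(d+1)$-nesting $N$. By induction on the weight, it suffices to express $w$, modulo $\Id^G(A)$, as a linear combination of monomials $w'$ with $\wt(M(w'))<\wt(M(w))$.

Cut $w$ at the $d+1$ gaps that correspond to the arcs of $N$. The order in which these gaps occur in $w$ is irrelevant. We obtain
$$
w=u\,w_1w_2\cdots w_d\,v,
$$
where the words $w_j$ are nonempty, while $u$ and $v$ may be empty. With $f$ as in \eqref{essential}, we have $u\,f(w_1,\ldots,w_d)\,v\in\Id^G(A)$. Therefore $w$ is congruent to a linear combination of the monomials
$$
w'=u\,w_{\sigma(1)}^{g_1}\cdots w_{\sigma(d)}^{g_d}\,v\in P_n^G,
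$$
where either $\sigma\neq1$ or some $g_j$ lies outside $G_0$.

Fix such a $w'$. The set $M(w)\setminus N$ consists of the inner arcs of $u,w_1,\ldots,w_d,v$, the arc through $0$ if $u$ is nonempty, and the arc through $2n+1$ if $v$ is nonempty. By part 1) of Lemma \ref{encoding}, all of these arcs belong to $M(w')$. Hence
$$
M(w')=(M(w)\setminus N)\cup N',
$$
where $N'$ is a matching of the $2d+2$ points covered by $N$.

We claim that $N'\neq N$. Otherwise $M(w')=M(w)$. Then, by part 2) of Lemma \ref{encoding}, the indices occur in the same order and with the same signs in $w$ and $w'$. In passing from $w$ to $w'$, the sign of each letter of $w_{\sigma(j)}$ is multiplied by $\varepsilon(g_j)$. So every $g_j$ lies in $G_0$, and comparing the orders of the indices then gives $\sigma=1$. This case was excluded, and the claim follows.

By Lemma \ref{heaviest}, $\wt(N')<\wt(N)$. Thus $\wt(M(w'))<\wt(M(w))$, as required.
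\end{proof}

We can now establish the upper bounds.

\begin{proof}[Proof of Theorem \ref{group}]
Put $\alpha=4|G_0|d^2$ and $k=11|G_0|d^2$. By Lemmas \ref{count} and \ref{encoding}, the spanning set in Proposition \ref{span} has at most $|G_0|^n(2d)^{2n}=\alpha^n$ elements. This is 1).

Since $4e<11$, we have $k/e>\alpha$, and so
$$
k!>(k/e)^k>\alpha^k\geq c_k^G(A).
$$
Now 2) follows from Lemma \ref{kernel}, applied to the natural map from $P_k$ to $P_k^G/(P_k^G\cap\Id^G(A))$.

For 3) we use an argument of Regev \cite{R78}. Let $n=k^2$ and let $\lambda=(k^k)$ be the square partition of $n$. The hook lengths of $\lambda$ have arithmetic mean $k$, so their product is at most $k^n$. By the hook formula, the irreducible $S_n$-module of shape $\lambda$ has dimension at least
$$
n!/k^n>(k/e)^n>\alpha^n\geq c_n^G(A)\geq c_n(A).
$$
It therefore does not occur in the quotient of $P_n$ by the identities of $A$. Hence the whole $\lambda$-isotypic component of $P_n$ consists of identities. A linear substitution $h\in GL_k$ of the variables multiplies $s_k^k$ by $(\det h)^k$. By Schur--Weyl duality, the complete linearization of $s_k^k$ lies in that isotypic component. As the characteristic is $0$, we conclude that $s_k^k$ is an identity of $A$.
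\end{proof}

\begin{proof}[Proof of Theorem \ref{involution}]
By Lemma \ref{linearize}, Theorem \ref{group} applies with $G=\{1,\ast\}$ and $G_0=1$.
\end{proof}

For the rest of this section, $\F$ is a field of characteristic $0$ and $E=E_0\oplus E_1$ is the unital Grassmann algebra over $\F$ on generators $\xi_1,\xi_2,\ldots$. The next lemma is essentially contained in the work of Razmyslov \cite{Ra} on trace identities of matrix superalgebras and in the hook theorem of Berele and Regev \cite{BR}. We include a direct proof.

\begin{lem}\label{grassmann}
Every nonzero identity of $M_m(E)$ has degree at least $m(m+3)/2$.
\end{lem}

\begin{proof}
Suppose not. After linearization, $M_m(E)$ satisfies a nonzero identity
$$
f=\sum_{\sigma\in S_n}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}\qquad\text{with } n+1<\tfrac12(m+1)(m+2).
$$
Let $H=\Sym(\{0,1,\ldots,n\})$, and consider the nonzero combination of cycles
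$$
z=\sum_{\sigma\in S_n}\alpha_\sigma\,(0\ \sigma(1)\ \cdots\ \sigma(n))\in\F H .
$$

For $0\leq a\leq m$, let $V_a$ be the space of columns in $E^m$ whose first $a$ entries lie in $E_0$ and whose other entries lie in $E_1$. If $u,v\in V_a$, then $v^Tu$ belongs to $E_0$ and is therefore central. Let $K_a$ be the set of all $\sum_\pi\beta_\pi\pi\in\F H$ such that
$$
\sum_{\pi\in H}\beta_\pi\prod_{i=0}^n v_i^Tu_{\pi(i)}=0\qquad\text{for all } u_0,v_0,\ldots,u_n,v_n\in V_a .
$$
Permuting the $u_i$, or the $v_i$, shows that $K_a$ is a two-sided ideal of $\F H$. Moreover, expanding the equality
$$
v_0^T\,f(u_1v_1^T,\ldots,u_nv_n^T)\,u_0=0
$$
gives $z\in K_a$. Thus $\bigcap_aK_a$ is a nonzero ideal of $\F H$. Consequently it contains $\sum_\pi\chi_\lambda(\pi)\pi$ for some irreducible character $\chi_\lambda$, where $\lambda$ is a partition of $n+1$.

The diagram of $\lambda$ is too small to contain the staircase $(m+1,m,\ldots,1)$. So $\lambda_{a+1}\leq m-a$ for some $a$ with $0\leq a\leq m$. Fill the diagram with $0,1,\ldots,n$. For $1\leq s\leq a$, let $D_s$ be the set of entries in row $s$. For $a<s\leq m$, let $D_s$ be the set of entries in column $s-a$ that lie below row $a$. These sets, some of which may be empty, partition $\{0,\ldots,n\}$. Let $Q=\prod_s\Sym(D_s)$, and let $\theta$ be the linear character of $Q$ that is trivial on the factors with $s\leq a$ and is the sign on the others.

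Write $e_1,\ldots,e_m$ for the unit columns. For $i\in D_s$, put $u_i=v_i=e_s$ if $s\leq a$, and put $u_i=\zeta_ie_s$ and $v_i=\eta_ie_s$ if $s>a$. Here the $\zeta_i$ and $\eta_i$ are distinct generators of $E$. Then $\prod_iv_i^Tu_{\pi(i)}$ vanishes for $\pi\notin Q$. For $\pi\in Q$ it equals $\theta(\pi)\prod\eta_i\zeta_i$, where the product is taken over $D_{a+1}\cup\cdots\cup D_m$ and is nonzero. The definition of $K_a$ now yields
$$
\sum_{\pi\in Q}\chi_\lambda(\pi)\theta(\pi)=0 .
$$
By Frobenius reciprocity, $\chi_\lambda$ does not occur in the character of $H$ induced from $\theta$.

On the other hand, the diagram of $\lambda$ is built from the empty one by adding the horizontal strips $D_1,\ldots,D_a$ and then the vertical strips $D_{a+1},\ldots,D_m$, and every intermediate shape is a partition. By the Pieri rules, $\chi_\lambda$ does occur in this induced character, a contradiction.
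\end{proof}

\begin{lem}\label{example}
Let $k\geq1$, $r\geq0$ and $m=2^rk$. There is an action of a group $G$ of order $2^{2r+1}$ on $M_m(E)$ by automorphisms for which $M_m(E)$ satisfies an essential $G$-identity of degree $2k$.
\end{lem}

\begin{proof}
The anticommuting matrices
$$
a=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad b=\begin{pmatrix}0&1\\1&0\end{pmatrix}
$$
define a $(\Z/2\Z)^2$-grading of $M_2(\F)$ with components $\F a^ib^j$. Together with the parity grading of $E$, this gives a grading of $B=M_2(\F)^{\otimes r}\otimes E$ by $\Gamma=(\Z/2\Z)^{2r+1}$. Homogeneous elements of $B$ commute up to a sign that depends only on their degrees. Hence, for $\gamma=(\gamma_1,\ldots,\gamma_{2k})\in\Gamma^{2k}$ and $\sigma\in S_{2k}$, there are signs $\beta_\sigma(\gamma)=\pm1$, with $\beta_1(\gamma)=1$, such that
$$
b_{\sigma(1)}\cdots b_{\sigma(2k)}=\beta_\sigma(\gamma)\,b_1\cdots b_{2k}\qquad\text{whenever } b_i\in B_{\gamma_i}.
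$$

Identify $M_m(E)$ with $M_k(\F)\otimes B$. Let $g\in G=\Hom(\Gamma,\{\pm1\})$ act on $M_k(\F)\otimes B_\delta$ as the scalar $g(\delta)$. The projection onto this component is given by the $G$-polynomial
$$
p_\delta(x)=\frac1{|G|}\sum_{g\in G}g(\delta)\,x^g,
$$
and we have $\sum_{\delta\in\Gamma}p_\delta(x)=x$. Consider
$$
f=\sum_{\sigma\in S_{2k}}\ \sum_{\gamma\in\Gamma^{2k}}\sgn(\sigma)\,\beta_\sigma(\gamma)\;
p_{\gamma_{\sigma(1)}}(x_{\sigma(1)})\cdots p_{\gamma_{\sigma(2k)}}(x_{\sigma(2k)}).
$$
The terms with $\sigma=1$ add up to $x_1\cdots x_{2k}$, so $f$ has the form \eqref{essential}. If $x_i=c_i\otimes b_i$ with $c_i\in M_k(\F)$ and $b_i$ homogeneous, then only one $\gamma$ contributes, and $f$ takes the value
$$
s_{2k}(c_1,\ldots,c_{2k})\otimes b_1\cdots b_{2k}.
$$
This is zero by Theorem \ref{AL}. By multilinearity, $f$ is a $G$-identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
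The upper bound in 1) is given by Theorem \ref{group}. Put $k=\lfloor d/2\rfloor$, so that $k\geq d/3$. Choose $r\geq0$ with $2^{2r+1}\leq q<2^{2r+3}$, and let $m=2^rk$. By Lemma \ref{example}, $M_m(E)$ satisfies an essential identity of degree $2k$ for a group of order at most $q$. If $d$ is odd, multiplying on the right by $x_d$ gives one of degree $d$. Therefore, by Lemma \ref{grassmann},
$$
N_{\F}(q,d)>\frac{m^2}{2}=\frac{4^rk^2}{2}>\frac{qd^2}{144}.
$$

For 2), let $A=M_k(\F)\times M_k(\F)$ with $(a,b)^\ast=(b^T,a^T)$. By Theorem \ref{AL}, $A$ satisfies $s_{2k}$, and hence a monic identity of degree $d$. Every multilinear $\ast$-polynomial of degree $n$ can be written uniquely as
$$
f=\sum_{t\in\{1,\ast\}^n}f_t(x_1^{t_1},\ldots,x_n^{t_n}),\qquad f_t\in P_n .
$$
Fix $t$ and evaluate $x_i$ at $(a_i,0)^{t_i}$, where $a_i\in M_k(\F)$. The first coordinate of the value of $f$ is $f_t(a_1,\ldots,a_n)$. So if $f$ is a $\ast$-identity of $A$, then every $f_t$ is an identity of $M_k(\F)$. It follows that $c_n^\ast(A)\geq2^nc_n(M_k(\F))$, and Theorem \ref{regev} completes the proof.
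\end{proof}

\section{Concluding remarks}

For a single involution, the best possible degree in part 2) of Theorem \ref{involution} lies between $2\lfloor d/2\rfloor$ and $11d^2$, the lower bound coming from Theorem \ref{AL}. We have not determined its order. For an anti-automorphism of order $4$ in characteristic $0$, the order is $d^2$. Indeed, let $\rho$ be the anti-automorphism of $E$ with $\xi_{2i-1}\mapsto\xi_{2i}$ and $\xi_{2i}\mapsto-\xi_{2i-1}$. Then $(a_{ij})\mapsto(a_{ji}^\rho)$ is an anti-automorphism of $M_k(E)$ whose square is the parity automorphism. Lemma \ref{example} with $r=0$ provides an essential identity of degree $2k$ for the cyclic group it generates. By Lemma \ref{grassmann}, every nonzero ordinary identity of $M_k(E)$ has degree at least $k(k+3)/2$.

\medskip
Theorem \ref{involution} applies in particular to Lie identities, in every characteristic. If $A^+$ or $A^-$ is Lie nilpotent of class $c$, or satisfies the $c$th Engel identity, then $A$ satisfies an identity of degree $11(c+1)^2$. If $A^+$ or $A^-$ is Lie solvable of derived length $\ell$, then $A$ satisfies an identity of degree $11\cdot4^\ell$.

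\medskip
The codimension estimate can also be used directly, which avoids squaring the degree a second time. For algebras over a field, Regev \cite{R72} proved that $c_n(A\otimes B)\leq c_n(A)c_n(B)$. If $A$ and $B$ satisfy $\ast$-identities of degrees $d_1$ and $d_2$, then part 1) of Theorem \ref{involution} gives $c_n(A\otimes B)\leq(16d_1^2d_2^2)^n$. Since $16e<44$, this is less than $n!$ for $n=44d_1^2d_2^2$. We obtain a bound of the same order as the one that Latyshev's estimate yields for ordinary identities.

\begin{cor}
Let $A$ and $B$ be algebras with involution over a field, satisfying nonzero $\ast$-identities of degrees $d_1$ and $d_2$. Then $A\otimes B$ satisfies a nonzero ordinary identity of degree $44d_1^2d_2^2$.
\end{cor}

\end{document}
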